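\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par}
\begin{document}

\begin{center}\Large\bf
Short proofs of the convex unconditionality\\
and summability theorems for weakly null sequences
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
{\em We give short, self-contained proofs of the theorems of Argyros,
Mercourakis and Tsarpalias on convexly unconditional subsequences and on
summability by repeated averages. A recursion along an ultrafilter takes
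the place of the infinite Ramsey theorem, and a covering argument takes
the place of the theory of large families.}

\section*{INTRODUCTION}

This note gives new proofs of the three main results of Argyros,
Mercourakis and Tsarpalias [A--M--T]. They concern two properties of a
weakly null sequence $H=(x_n)$ in a real Banach space $X$. The first is
a weak form of unconditionality.

\head{Definition} A normalized sequence $(x_n)$ is {\em convexly
unconditional} if to each $\delta>0$ there corresponds $C(\delta)>0$
such that $\sum|a_n|\le1$ and $\|\sum a_nx_n\|>\delta$ imply
$\|\sum\varepsilon_na_nx_n\|>C(\delta)$ for all signs $\varepsilon_n$.

\head{Theorem A} {\em A convexly unconditional subsequence can be
extracted from any normalized weakly null sequence.}

\medskip
Full unconditionality is out of reach, by the example of Maurey and
Rosenthal [M--R]. Theorem A belongs with the partial substitutes found
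by Elton [E] and Odell [O].

The second property is summability. It involves the Schreier families
$\F_\xi$ of Alspach and Argyros [A--A] and the repeated averages
$(\bxi^P_n)_n$ of [A--M--T], both recalled in 2.1. Here $\xi<\omega_1$,
$P$ is an infinite subset of $\N$, and the $\bxi^P_n$ are successive
probability vectors supported in $P$. We write $A\cdot H=\sum a_nx_n$
for $A=(a_n)\in\ell^1$, and $[M]$ for the set of infinite subsets of $M$.

\head{Definition} The sequence $H$ is {\em $(P,\xi)$ summable} if the means
\[
 z^P_n=\frac1n\sum_{i=1}^n\bxi^P_i\cdot H
\]
converge in norm. A subsequence $(x_{m_i})$ is an {\em $\ell^1_\xi$
spreading model}, with constant $c>0$, if
$\|\sum_{i\in F}a_ix_{m_i}\|\ge c\sum_{i\in F}|a_i|$ for all
$F\in\F_\xi$ and all scalars $a_i$.

\head{Theorem B} {\em Let $H$ be weakly null and $\xi<\omega_1$. Then
one and only one of the following statements is true.

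{\rm(a)} Each $M\in[\N]$ has an infinite subset $L$ such that $H$ is
$(P,\xi)$ summable for all $P\in[L]$.

{\rm(b)} Some subsequence of $H$ is an $\ell^1_{\xi+1}$ spreading model.}

\medskip
The case $\xi=0$ goes back to Rosenthal and to Erd\H os and Magidor
[E--M]. The {\em Banach--Saks index} $BS[H]$ is the least $\xi$ for which
no subsequence of $H$ is an $\ell^1_\xi$ spreading model. (It is
countable by [A--A]; we take it as given.)

\head{Theorem C} {\em If $H$ is weakly null and $BS[H]=\xi$, then $\xi$,
and no other ordinal, has the following properties.

{\rm(a)} Each $M\in[\N]$ has an infinite subset $L$ such that
$\|\bxi^P_n\cdot H\|\to0$ for all $P\in[L]$.

{\rm(b)} For each $\zeta<\xi$, some subsequence of $H$ is an
$\ell^1_\zeta$ spreading model.

{\rm(c)} If $\xi=\zeta+1$, there are $\epsilon>0$ and $L\in[\N]$ such
that, for all $P\in[L]$, the sequence $(\bze^P_n\cdot H)_n$ is Ces\`aro
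summable and all its terms have norm greater than $\epsilon$.}

\head{Earlier proofs} In [A--M--T], Theorem A comes from a lemma on
norming functionals. Its proof applies the infinite Ramsey theorem at
each step of an induction and then corrects a functional one coordinate
at a time. Theorem B needs in addition the strong Cantor--Bendixson
index and the theory of large families. The simplest treatment known to
us is that of Argyros and Gasparis [A--G], who removed the index. They
still obtain the functionals from the Ramsey theorem. They reach the
dichotomy through decompositions into maximal Schreier sets, the
largeness of the repeated averages, and an embedding theorem for large
families, which is proved by transfinite induction with the Ramsey
theorem at successor steps. Lopez-Abad and Todorcevic [L--T] derive
Theorem A from their structure theory of mappings on barriers. The later
papers [C--N] and [S] adapt or quote the lemmas of [A--M--T] and [A--G].

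\head{The present proof} We make two changes. First, the norming
functionals are defined all at once, by a recursion, before any
subsequence is selected. The subsequence is then chosen in a single
pass, and no functional is ever corrected.

Second, no family is shown to be large and no average is stabilized. If
(b) of Theorem B fails, then along a subsequence each set on which a
functional of norm at most one is $\ge\delta$ is covered by $k$ members
of $\F_\xi$, with $k$ independent of the functional. On a sparse set,
all the averages together give a member of $\F_\xi$ mass at most $2$.
Hence, if $\|x_n\|\le1$,
\[
 \|z^P_n\|\le\delta+4k/n
\]
for all $P$ simultaneously. So the convergence in (a) is even uniform
in $P$.

Several ingredients are borrowed. The statement of Lemma 1.1 is
essentially Lemma 1.2 of [A--M--T]. Taking iterated limits along a tree
is a familiar device; the closest uses we know are in [O], [L--T] and
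[A--K--T]. Lemma 2.1.1 is a quantitative form of [A--G, Proposition
2.15], and bounds of this kind for sums of repeated averages are known;
see [G--L] and [B--C--S--Z]. Lemma 2.1.2 is the shift argument of
Androulakis and Odell [An--O]. Lemma 2.2.1 is a case of the dichotomy of
Gasparis [G], proved here by the usual ultrafilter colouring (compare
[T]). The diagonalization in Proposition 2.2.2 follows [A--G, Theorem
2.11]. All of these lemmas are proved below. We assume only the
Hahn--Banach theorem, the weak$^*$ compactness of the dual ball
$B_{X^*}$ and the existence of free ultrafilters.

\head{Notation} Subsets of $\N=\{1,2,\dots\}$ are listed in increasing
order. The relations $E<F$ and $n\le F$ are meant elementwise. A family
$\F$ of finite sets is {\em hereditary} if it is closed under taking
subsets. It is {\em adequate} if, moreover, it contains no infinite
strictly increasing chain. A {\em spread} of $\{n_1<\dots<n_s\}$ is a
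set $\{m_1<\dots<m_s\}$ with $m_i\ge n_i$, and $\F$ is {\em spreading}
if it contains the spreads of its members. We put
$\F[L]=\{F\in\F:F\subset L\}$ and $\langle A,F\rangle=\sum_{n\in F}a_n$,
and $\ell^1(L)$ consists of the $A\in\ell^1$ supported in $L$.

A {\em diagonal set} of infinite sets $L_1\supset L_2\supset\cdots$ is a
set $L=(l_j)$ with $l_j\in L_j$. Thus $L\setminus L_j$ has fewer than
$j$ elements. When a free ultrafilter $\U$ on $\N$ is fixed, ``for most
$n$'' means ``for all $n$ in some member of $\U$''.

From now on $H=(x_n)$ is weakly null and, after scaling, $\|x_n\|\le1$.

\section*{1. Convex unconditionality}

For $\delta>0$ and a finite set $F$, put
\[
 K_F=\{f\in B_{X^*}:f(x_n)\ge\delta\text{ for all }n\in F\},\qquad
 \G_\delta=\{F:K_F\ne\emptyset\}.
\]
The family $\G_\delta$ is adequate. It is clearly hereditary. Along an
infinite strictly increasing chain, the weak$^*$ compact sets $K_F$ would
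have a common point $f$, and $f(x_n)\ge\delta$ would hold for infinitely
many $n$.

\head{1.1. Lemma} {\em Let $\delta,\epsilon>0$ and $M\in[\N]$. There is
$L\in[M]$ such that each $F\in\G_\delta[L]$ admits $f_F\in K_F$ with
$\sum_{n\in L\setminus F}|f_F(x_n)|\le\epsilon$.}

\pf Fix a free ultrafilter $\U$ containing $M$. Since $\G_\delta$ is
adequate, we may define $f_F\in K_F$, for $F\in\G_\delta$, by
well-founded recursion from larger sets to smaller ones. If
$F\cup\{n\}\in\G_\delta$ for most $n$, let
\[
 f_F=\text{weak$^*$-}\lim_{n\to\U}f_{F\cup\{n\}} .
\]
This limit belongs to $K_F$, which is weak$^*$ compact and contains
$K_{F\cup\{n\}}$. Otherwise let $f_F$ be any element of $K_F$.

Put $\epsilon_k=2^{-k-1}\epsilon$. Choose $l_1<l_2<\cdots$ in $M$ so
that, for every $F\in\G_\delta$ contained in $\{l_1,\dots,l_{k-1}\}$,
\begin{enumerate}
\item[(i)] $|f_F(x_{l_k})|\le\epsilon_k$;
\item[(ii)] if $F\cup\{l_k\}\in\G_\delta$, then
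$|(f_{F\cup\{l_k\}}-f_F)(x_{l_i})|\le\epsilon_k$ for all $i<k$.
\end{enumerate}
At step $k$ these are finitely many conditions, and each holds for most
choices of $l_k$. For (i) this is because $H$ is weakly null. For (ii),
either $f_F$ is the limit above, or the condition is vacuous for most
choices.

Let $L=(l_k)$, $F\in\G_\delta[L]$ and $F_k=F\cap\{l_1,\dots,l_k\}$.
Suppose $l_i\notin F$. Then (i) applies to $F_i$ at step $i$. For $k>i$,
the set $F_k$ is either $F_{k-1}$ or $F_{k-1}\cup\{l_k\}$, and $F_k=F$
for large $k$. Hence
\[
 |f_F(x_{l_i})|\le|f_{F_i}(x_{l_i})|
 +\sum_{k>i}|(f_{F_k}-f_{F_{k-1}})(x_{l_i})|
 \le\sum_{k\ge i}\epsilon_k=2^{-i}\epsilon .
\]
Summing over $i$ completes the proof.\eop

\medskip
All that we need about the space $X$ is a comparison of $\|A\cdot H\|$
with the sign-invariant seminorm
\[
 \rho_\delta(A)=\sup_{F\in\G_\delta}\sum_{n\in F}|a_n| .
\]

\head{1.2. Lemma} {\em Let $\delta>0$. For all $A\in\ell^1$,
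\begin{equation}\label{up}
 \|A\cdot H\|\le2\rho_\delta(A)+\delta\|A\|_1 .
\end{equation}
Each $M\in[\N]$ has an infinite subset $L$ such that, for all
$A\in\ell^1(L)$,
\begin{equation}\label{low}
 \rho_\delta(A)\le\tfrac2\delta\|A\cdot H\|+\tfrac12\|A\|_\infty .
\end{equation}
In particular, $\|A\cdot H\|\ge\frac\delta4\|A\|_1$ whenever
$\supp A\in\G_\delta[L]$.}

\pf Let $f\in B_{X^*}$ norm $A\cdot H$. The two sets
$\{n:\pm f(x_n)\ge\delta\}$ belong to $\G_\delta$, and $|f(x_n)|<\delta$
outside them. This gives (\ref{up}).

Take $L$ from Lemma 1.1 with $\epsilon=\delta/4$. Given $A\in\ell^1(L)$
and $F\in\G_\delta$, let $E=\{n\in F:a_n>0\}\in\G_\delta[L]$. Then
\[
 \|A\cdot H\|\ge f_E(A\cdot H)\ge
 \delta\sum_{n\in E}a_n-\tfrac\delta4\|A\|_\infty .
\]
Adding the same inequality for $-A$ gives (\ref{low}). Finally, if
$\supp A\in\G_\delta$, then $\rho_\delta(A)=\|A\|_1\ge\|A\|_\infty$.\eop

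\head{1.3. Proof of Theorem A} Let $H$ be normalized. Choose
$L_1\supset L_2\supset\cdots$ so that $L_j$ satisfies (\ref{low}) for
$\delta=1/j$. Let $M$ be a diagonal set, and let $A\in\ell^1(M)$. All
singletons belong to $\G_1$, so $\|A\|_\infty\le\rho_1(A)$, and
(\ref{low}) yields $\|A\|_\infty\le4\|A\cdot H\|$. The restriction $A'$
of $A$ to $L_j$ satisfies $\|A-A'\|_1\le j\|A\|_\infty$. Applying
(\ref{low}) to $A'$, we get
\[
 \rho_{1/j}(A)\le2j\bigl(\|A\cdot H\|+j\|A\|_\infty\bigr)
 +\bigl(j+\tfrac12\bigr)\|A\|_\infty\le16j^2\|A\cdot H\| .
\]
Now let $\|A\|_1\le1$ and $\|A\cdot H\|>\delta$, and put
$j=\lceil3/\delta\rceil$. By (\ref{up}), $\rho_{1/j}(A)>1/j$. Changes of
sign do not affect $\rho_{1/j}$, so the last display gives
$\|\sum\varepsilon_na_nx_n\|>1/(16j^3)$ for all signs. Thus
$(x_n)_{n\in M}$ is convexly unconditional.\eop

\section*{2. Summability methods}

\subsection*{2.1 The Schreier Hierarchy and the RA Hierarchy}

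For each countable limit ordinal $\xi$, fix successor ordinals $\xi_n$
strictly increasing to $\xi$. As in [A--M--T], the choice is arbitrary.

\head{The Schreier families} $\F_0$ consists of the empty set and the
singletons. The members of $\F_{\xi+1}$ are the sets
$F_1\cup\dots\cup F_n$, where $F_1<\dots<F_n$ belong to $\F_\xi$ and
$n\le F_i$ for all $i$. For limit $\xi$, a set $F$ belongs to $\F_\xi$
if $n\le F$ and $F\in\F_{\xi_n}$ for some $n$.

To treat successors and limits together, define $\xi(p)$, for $\xi\ge1$
and $p\in\N$, by
\[
 \xi(p)+1=\xi\quad(\xi\text{ a successor}),\qquad
 \xi(p)+1=\xi_p\quad(\xi\text{ a limit}).
\]
Then $\xi(1)\le\xi(2)\le\dots<\xi$. Let $\F_{\xi,k}$ be the family of all
unions $F_1\cup\dots\cup F_k$, where $F_1,\dots,F_k\in\F_{\xi(j)}$ for
some $j\le k$. Here the $F_i$ need not be successive or nonempty. In
particular, $\F_{\xi+1,k}$ consists of the unions of $k$ members of
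$\F_\xi$.

\head{The repeated averages} Let $P=(p_n)\in[\N]$. For $\xi=0$, put
$\bxi^P_n=e_{p_n}$, the unit vector of $\ell^1$. For $\xi\ge1$, with
$p=\min P$ and $\eta=\xi(p)$, put
\[
 \bxi^P_1=\frac{\bet^P_1+\dots+\bet^P_p}{p},\qquad
 \bxi^P_{n+1}=\bxi^Q_n,\quad\text{where }Q=P\setminus\supp\bxi^P_1 .
\]
This is the definition of [A--M--T] with its successor and limit clauses
combined. The second formula also holds for $\xi=0$.

\head{Properties of the two hierarchies}
\begin{description}
\item[P.1] $\F_\xi$ is hereditary and spreading, and contains the
singletons.
\item[P.2] If $\zeta\le\xi$, there is $n$ such that $n\le F\in\F_\zeta$
implies $F\in\F_\xi$.
\item[P.3] The $\bxi^P_n$ are probability vectors. Their supports are
successive, partition $P$ and belong to $\F_\xi$. In particular
$n\le\supp\bxi^P_n$. If $\xi\ge1$, then $\|\bxi^P_n\|_\infty\le1/\min P$.
\item[P.4] For $\xi\ge1$, the family $\F_{\xi,k}$ is hereditary and
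spreading, and each nonempty $F\in\F_\xi$ belongs to $\F_{\xi,\min F}$.
\end{description}
Properties P.1 and P.3 are immediate by induction on $\xi$, and P.4
follows from P.1 and the definitions. For P.2, let $\zeta<\xi$ and use
induction on $\xi$. At a successor, use $\F_\eta\subset\F_{\eta+1}$. At a
limit, pick $k$ with $\xi_k\ge\zeta$, and take the larger of $k$ and the
integer that works for $\zeta$ and $\xi_k$.

We need one upper and one lower estimate.

\head{2.1.1. Lemma} {\em Let $\xi<\omega_1$ and $M\in[\N]$. There is
$L\in[M]$ such that, for all $P\in[L]$,
\begin{enumerate}
\item[\rm(i)] $\sum_n\langle\bxi^P_n,F\rangle\le2$ for all $F\in\F_\xi$;
\item[\rm(ii)] if $\xi\ge1$, then
$\langle\bxi^P_n,F\rangle\le3k/\min\supp\bxi^P_n$ for all $n$, $k$ and
$F\in\F_{\xi,k}$.
\end{enumerate}}

\pf We use induction on $\xi$. For $\xi=0$, take $L=M$. Let $\xi\ge1$. By
the inductive hypothesis and P.2, there are infinite sets
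$M\supset M_1\supset M_2\supset\cdots$ such that $M_p$ satisfies (i) for
the ordinal $\xi(p)$, and $\F_{\xi(j)}[M_p]\subset\F_{\xi(p)}$ for all
$j\le p$. Choose $L=(l_i)\subset M$ with $l_{i+1}\in M_{l_i}$ and
$l_{i+1}\ge4l_i$. Then, for $p\in L$, all later elements of $L$ lie in
$M_p$.

We first prove (ii). Replacing $P$ by a tail, we may take $n=1$. Let
$p=\min P$, $\eta=\xi(p)$ and $Q=P\setminus\supp\bet^P_1$. Then
$Q\in[M_p]$ and
\[
 p\,\bxi^P_1=\bet^P_1+\sum_{i=1}^{p-1}\bet^Q_i .
\]
We may assume $k\le p$, since otherwise the bound exceeds $1$. By the
choice of $M_p$, the set $F\cap Q$ is a union of $k$ members of
$\F_\eta$, and the last sum gives each of them mass at most $2$. Hence
$p\langle\bxi^P_1,F\rangle\le1+2k\le3k$.

For (i) we may assume $\emptyset\ne F\subset P$. Let $k=\min F$, so that
$k\in L$ and $F\in\F_{\xi,k}$. The average whose support contains $k$
contributes at most $1$ to the sum, and the earlier ones contribute
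nothing. The support of the $r$-th later one begins at or beyond $4^rk$,
so by (ii) it contributes at most $3\cdot4^{-r}$. The total is at most
$1+\sum_{r\ge1}3\cdot4^{-r}=2$.\eop

\head{2.1.2. Lemma} {\em Suppose that $(x_{m_i})$ is an $\ell^1_\xi$
spreading model with constant $c$. There is $L\in[\N]$ such that
\[
 \|A\cdot H\|\ge c\|A\|_1-(1+c)\|A\|_\infty
 \qquad\text{whenever }\supp A\in\F_\xi[L].
\]}

\pf Choose indices with $i_{r+1}>m_{i_r}$, and let $L=(m_{i_r})_r$. If
$\supp A=\{m_{j_1}<\dots<m_{j_s}\}\in\F_\xi[L]$, then $j_{t+1}>m_{j_t}$
for $t<s$. So $\{j_2,\dots,j_s\}$ is a spread of
$\{m_{j_1},\dots,m_{j_{s-1}}\}$, and it belongs to $\F_\xi$ by P.1. The
spreading model inequality therefore applies to $A$ with its first
nonzero coordinate deleted. This deletion changes each of $\|A\|_1$ and
$\|A\cdot H\|$ by at most $\|A\|_\infty$.\eop

\subsection*{2.2 Covering by Schreier sets}

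\head{2.2.1. Lemma} {\em Let $\G$ be adequate and $\F$ hereditary, both
nonempty. Each $M\in[\N]$ has an infinite subset $L$ such that
$\G[L]\subset\F$ or $\F[L]\subset\G$.}

\pf Fix a free ultrafilter $\U$ containing $M$. Give colour $1$ to the
sets in $\G\setminus\F$ and colour $0$ to the finite sets outside $\G$.
By recursion on the adequate family $\G\cap\F$, give each of its members
$F$ the colour that $F\cup\{n\}$ has for most $n$. Choose
$l_1<l_2<\cdots$ in $M$ so that $F\cup\{l_k\}$ has the colour of $F$
whenever $F\in\G\cap\F$ and $F\subset\{l_1,\dots,l_{k-1}\}$. Let
$L=(l_k)$.

Suppose that $F\subset L$ belongs to just one of the two families, and
let $E$ be its shortest initial segment outside $\G\cap\F$. By the choice
of $L$, the set $E$ has the colour of $\emptyset$. By heredity, $E$
belongs to the same family as $F$, and hence not to the other. So
$\emptyset$ has colour $1$ if $F\in\G\setminus\F$, and colour $0$ if
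$F\in\F\setminus\G$. These cases cannot both occur.\eop

\head{2.2.2. Proposition} {\em Let $\xi\ge1$, and suppose that no
subsequence of $H$ is an $\ell^1_\xi$ spreading model. For each
$M\in[\N]$ there are $L\in[M]$ and integers $k_j$ such that
$\G_{1/j}[L]\subset\F_{\xi,k_j}$ for all $j\in\N$.}

\pf We first fix $\delta>0$, and find $L\in[M]$ and $k$ with
$\G_\delta[L]\subset\F_{\xi,k}$. Let $N\in[M]$ satisfy (\ref{low}). If no
$L\in[N]$ and $k$ will do, Lemma 2.2.1 gives infinite sets
$N\supset N_1\supset N_2\supset\cdots$ with
$\F_{\xi,k}[N_k]\subset\G_\delta$ for all $k$. Let $(n_i)$ be a diagonal
set. If $F\in\F_\xi$ and $k=\min F$, then $\{n_i:i\in F\}$ is a spread of
$F$ contained in $N_k$. By P.4 it belongs to $\F_{\xi,k}[N_k]$, and hence
to $\G_\delta[N]$. By Lemma 1.2, $(x_{n_i})$ is an $\ell^1_\xi$ spreading
model with constant $\delta/4$, a contradiction.

Applying this with $\delta=1,1/2,\dots$ in turn, we obtain
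$M\supset L_1\supset L_2\supset\cdots$ and integers $r_j$ with
$\G_{1/j}[L_j]\subset\F_{\xi,r_j}$. Let $L$ be a diagonal set. A member
of $\G_{1/j}[L]$ is the union of a member of $\G_{1/j}[L_j]$ and fewer
than $j$ singletons. So $k_j=r_j+j$ will do.\eop

\subsection*{2.3 The main results}

\head{2.3.1. Proof of Theorem B} Suppose that (b) fails, and let
$M\in[\N]$. Apply Lemma 2.1.1 for $\xi$, and then Proposition 2.2.2 for
$\xi+1$ inside the resulting set. We get $L\in[M]$ and integers $k_j$
such that 2.1.1(i) holds for all $P\in[L]$, and each member of
$\G_{1/j}[L]$ is a union of $k_j$ members of $\F_\xi$. For $P\in[L]$, the
vector $A=\frac1n\sum_{i\le n}\bxi^P_i$ is supported in $L$, so
$\rho_{1/j}(A)\le2k_j/n$. By (\ref{up}),
\[
 \|z^P_n\|\le\frac{4k_j}{n}+\frac1j\qquad\text{for all }j,n\in\N .
\]
Thus $z^P_n\to0$, uniformly in $P\in[L]$, and (a) holds.

Suppose now that (b) holds, with constant $c$. Take $L$ from Lemma 2.1.2
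for $\xi+1$, and let $P\in[L]$. By P.3, the vector
$A=\bxi^P_{n+1}+\dots+\bxi^P_{2n}$ has support in $\F_{\xi+1}[L]$, with
$\|A\|_1=n$ and $\|A\|_\infty\le1$. Hence
\[
 \|2z^P_{2n}-z^P_n\|=\frac1n\|A\cdot H\|\ge c-\frac{1+c}{n}.
\]
Since $(z^P_n)$ is weakly null, it cannot converge in norm. This is so
for every $P\in[L]$, and therefore (a) fails for $M=L$.\eop

\head{2.3.2. Proof of Theorem C} Part (b) is the minimality of $\xi$.

For (a), note that if $\xi=0$, then no subsequence of $H$ is bounded away
from zero, so $\|x_n\|\to0$. If $\xi\ge1$, take $L\in[M]$ satisfying both
Lemma 2.1.1 and Proposition 2.2.2 for $\xi$. For $P\in[L]$, 2.1.1(ii) and
P.3 give $\rho_{1/j}(\bxi^P_n)\le3k_j/n$. By (\ref{up}),
$\|\bxi^P_n\cdot H\|\le6k_j/n+1/j$ for all $j$ and $n$, which proves (a).

Next let $\zeta<\xi$, and let $(x_{m_i})$ be an $\ell^1_\zeta$ spreading
model with constant $c$. There is $L\in[\N]$ such that
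\begin{equation}\label{big}
 \|\bze^P_n\cdot H\|>c/2\qquad\text{for all }P\in[L]\text{ and }n\in\N .
\end{equation}
For $\zeta=0$, take $L=(m_i)$. For $\zeta\ge1$, take $L$ from Lemma
2.1.2, discard its elements up to $2(1+c)/c$, and use P.3.

If $\xi=\zeta+1$, then Theorem B for $\zeta$ gives an infinite subset of
this $L$ on all of whose infinite subsets $P$ the sequence $H$ is
$(P,\zeta)$ summable. Together with (\ref{big}), this proves (c).

Finally, (\ref{big}) shows that no ordinal $\zeta<\xi$ satisfies (a). No
ordinal greater than $\xi$ satisfies (b), by the definition of
$BS[H]$.\eop

\section*{REFERENCES}
\small
\begin{description}\itemsep=0pt
\item[{[A--A]}] {\sc D. Alspach} and {\sc S. Argyros}, {\em Complexity of
weakly null sequences}, Dissertationes Math. 321 (1992), 1--44.
\item[{[An--O]}] {\sc G. Androulakis} and {\sc E. Odell}, {\em Distorting
mixed Tsirelson spaces}, Israel J. Math. 109 (1999), 125--149.
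\item[{[A--G]}] {\sc S. A. Argyros} and {\sc I. Gasparis}, {\em
Unconditional structures of weakly null sequences}, Trans. Amer. Math.
Soc. 353 (2001); arXiv:math/9911019.
\item[{[A--K--T]}] {\sc S. A. Argyros, V. Kanellopoulos} and {\sc K.
Tyros}, {\em Higher order spreading models}, arXiv:1202.6390.
\item[{[A--M--T]}] {\sc S. A. Argyros, S. Mercourakis} and {\sc A.
Tsarpalias}, {\em Convex unconditionality and summability of weakly null
sequences}, Israel J. Math. 107 (1998), 157--193; arXiv:math/9512209.
\item[{[B--C--S--Z]}] {\sc K. Beanland, H. V. Chu, Th. Schlumprecht} and
{\sc A. Zs\'ak}, {\em Lower-order refinements of greedy approximation},
arXiv:2504.05533.
\item[{[C--N]}] {\sc R. M. Causey} and {\sc K. V. Navoyan}, {\em
$\xi$-completely continuous operators and $\xi$-Schur Banach spaces},
arXiv:1803.09343.
\item[{[E]}] {\sc J. Elton}, {\em Weakly null normalized sequences in
Banach spaces}, Thesis, Yale University, 1978.
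\item[{[E--M]}] {\sc P. Erd\H os} and {\sc M. Magidor}, {\em A note on
regular methods of summability and the Banach--Saks property}, Proc.
Amer. Math. Soc. 59 (1976), 232--234.
\item[{[G]}] {\sc I. Gasparis}, {\em A dichotomy theorem for subsets of
the power set of the natural numbers}, Proc. Amer. Math. Soc. 129 (2001),
759--764.
\item[{[G--L]}] {\sc I. Gasparis} and {\sc D. H. Leung}, {\em On the
complemented subspaces of the Schreier spaces}, arXiv:math/9911013.
\item[{[L--T]}] {\sc J. Lopez-Abad} and {\sc S. Todorcevic}, {\em Partial
unconditionality of weakly null sequences}, RACSAM 100 (2006); see also
{\em Pre-compact families of finite sets of integers and weakly null
sequences in Banach spaces}, arXiv:math/0510407.
\item[{[M--R]}] {\sc B. Maurey} and {\sc H. Rosenthal}, {\em Normalized
weakly null sequence with no unconditional subsequence}, Studia Math. 61
(1977), 77--98.
\item[{[O]}] {\sc E. Odell}, {\em On Schreier unconditional sequences},
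Contemp. Math. 144 (1993), 197--201.
\item[{[S]}] {\sc Z. Silber}, {\em Quantification of Banach--Saks
properties of higher orders}, arXiv:2111.12773.
\item[{[T]}] {\sc S. Todorcevic}, {\em Introduction to Ramsey Spaces},
Ann. of Math. Studies 174, Princeton University Press, 2010.
\end{description}

\end{document}
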